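\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[thm]
\theoremstyle{plain}

\numberwithin{equation}{section}

\def\NN{{\mathbb N}}
\def\RR{{\mathbb R}}
\def\scrA{{\mathcal A}}
\def\scrD{{\mathcal D}}
\def\scrK{{\mathcal K}}
\def\scrR{{\mathcal R}}

\begin{document}

\title{Quantum leaks from two cosines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Marklof's theorem that there are planar domains of
finite area with very accurate quasimodes escaping to infinity. Each of our
quasimodes is the difference of two eigenfunctions of a rectangle. No mollifier
or integral estimate is needed, the discrepancy is computed exactly, and the
almost orthogonality in the original theorem becomes orthogonality.
\end{abstract}

\maketitle

\section{Introduction}

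Let $\scrD\subset\RR^2$ be a domain of finite area. Its Dirichlet Laplacian has
compact resolvent, so $L^2(\scrD)$ has an orthonormal basis of functions
$\varphi_j\in H_0^1(\scrD)$ with
\begin{equation}
-\Delta\varphi_j=\lambda_j\varphi_j,\qquad
0<\lambda_1\leq\lambda_2\leq\ldots\to\infty .
\end{equation}
One would like to know where the mass $|\varphi_j|^2\,dx\,dy$ lies when $j$ is
large. For bounded, piecewise smooth domains with ergodic billiard flow, it
equidistributes along a subsequence of density one. This is the quantum
ergodicity theorem \cite{Schnirelman74,Zelditch87,Colin85}, in its version for
billiards \cite{Gerard93,Zelditch96}. Exceptional subsequences do occur. Hassell
\cite{Hassell10} proved that almost every stadium fails to be quantum uniquely
ergodic, Li and Liu \cite{LiLiu26} showed that this failure is visible in
position space, and Li and Zworski \cite{LiZworski26} found eigenfunctions
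concentrating on the rectangular part of almost every stretched stadium.

On an unbounded domain, mass may also be lost at infinity. Marklof
\cite{Marklof06} studied this possibility for domains ending in an infinite
staircase of rectangles, whose heights $\delta_i$ tend to zero and whose lengths
$\ell_i$ satisfy $\sum_i\ell_i\delta_i<\infty$. His main theorem supplies an
almost orthogonal family of quasimodes carried by the steps. It follows that
some eigenfunctions leak to infinity, unless eigenvalues cluster in unbounded
numbers around the quasi-eigenvalues.

The purpose of this note is to prove that theorem more simply, and in a sharper
form (Theorem \ref{thm1} in Section \ref{secLeaky}). As an illustration, take
Marklof's example $\delta_i=i^{-(1+\sigma)}$, $\ell_i=i^\rho$ with
$\sigma>\rho>0$, and let the $i$th step begin at $x=a_i$. The function
\begin{equation}
\psi_i(x,y)=\bigg[\cos\frac{2\pi(x-a_i)}{\ell_i}
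-\cos\frac{4\pi(x-a_i)}{\ell_i}\bigg]\sin\frac{\pi y}{\delta_i}
\end{equation}
on that step, extended by zero, satisfies
\begin{equation}
\big\|\big(\Delta+\pi^2i^{2(1+\sigma)}+9\pi^2i^{-2\rho}\big)\psi_i\big\|
=\sqrt{37}\,\pi^2\,i^{-2\rho}\,\|\psi_i\| .
\end{equation}

The proof in \cite{Marklof06} follows the usual recipe for bouncing ball
quasimodes \cite{Heller88,Donnelly03,Zelditch04}, in which a Dirichlet
eigenfunction of the rectangle is multiplied by a mollified characteristic
function. This spoils orthogonality, and four estimates are then required: one
for the norm, one for the error, and two for the inner products (in terms of the
width of the mollifier, and by integration by parts). We use instead the
horizontal profiles
\begin{equation}\label{idea}
\cos(3m-1)t-\cos(3m+1)t=2\sin t\,\sin 3mt,\qquad 0\leq t\leq\pi .
\end{equation}
They vanish to second order at both ends, so they can be extended by zero as
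they stand. Their frequencies $\{2,4\},\{5,7\},\{8,10\},\ldots$ form disjoint
pairs, so they are orthogonal. The four estimates are thereby replaced by one
application of Pythagoras' theorem.

The staircase, the dimensions of its steps (up to a constant factor) and the
idea of placing separated quasimodes on each step are taken from
\cite{Marklof06}. Differences of two cosines are classical trial functions for
clamped boundary conditions in elasticity, usually attributed to
Filonenko-Borodich \cite{Filonenko46}. More generally, combining neighbouring
members of an orthogonal basis to meet boundary conditions is a standard device
in spectral methods, see e.g.\ \cite{Shen94}. Our contribution is the
observation that such combinations, taken with disjoint frequencies, give the
theorem at once.

\section{Quasimodes}\label{secQuasi}

We write $\|\cdot\|$ for the norm of $L^2(\scrD)$ and $\|\cdot\|_\scrA$ for that
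of $L^2(\scrA)$, $\scrA\subset\scrD$. By a {\em quasimode} with {\em
quasi-eigenvalue} $\mu$ and {\em discrepancy} $\epsilon>0$ we mean a non-zero
$\psi\in H_0^1(\scrD)$ whose distributional Laplacian lies in $L^2(\scrD)$ and
satisfies
\begin{equation}\label{qmode}
\|(\Delta+\mu)\psi\|\leq\epsilon\|\psi\| .
\end{equation}

Let us recall how one passes from quasimodes to eigenfunctions, cf.\
\cite{Zelditch04,Marklof06}. This explains the interest of Theorem \ref{thm1}
but plays no part in its proof. Suppose that $\|\psi\|=1$ and that $\psi$
vanishes outside $\scrA$. Let $J=[\mu-b\epsilon,\mu+b\epsilon]$ with $b>1$.
Since $\sum_j(\lambda_j-\mu)^2|\langle\psi,\varphi_j\rangle|^2\leq\epsilon^2$,
the eigenvalues outside $J$ contribute at most $b^{-2}$ to
$\sum_j|\langle\psi,\varphi_j\rangle|^2=1$. If $J$ contains at most $k$
eigenvalues, counted with multiplicity, then for one of them
\begin{equation}\label{mass}
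\|\varphi_j\|_\scrA^2\geq|\langle\psi,\varphi_j\rangle|^2
\geq\frac{1-b^{-2}}{k} .
\end{equation}

\section{Leaky domains}\label{secLeaky}

We work with the class of domains introduced in \cite{Marklof06}. Fix an
increasing function $h:[0,\infty)\to[0,\infty)$ with
$h(s)\leq\sqrt s$.\footnote{Monotonicity need not be strict, as long as
$h(\mu_1)>0$ in Theorem \ref{thm1}. This only says that the numbers $\xi_i$ are
positive, as they are in \cite{Marklof06}.} A {\em leaky domain} is a domain
\begin{equation}
\scrD=\{(x,y)\in\RR^2: x>0,\ 0<y<f(x)\},
\end{equation}
where $f:(0,\infty)\to(0,\infty)$ is integrable and right-continuous, decreases
to zero on some half-line $[a_1,\infty)$, and satisfies
\begin{equation}\label{class}
\int_{a_1}^\infty f(x)\,h\big(\pi^2f(x)^{-2}\big)\,dx<\infty .
\end{equation}
It is understood that $h$ is such that this class is not empty; see Remark
\ref{remEmpty}.

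\begin{thm}\label{thm1}
Let $\tau:[0,\infty)\to(0,\infty)$ be decreasing, and let
$0<\mu_1\leq\mu_2\leq\ldots\to\infty$ satisfy $\sum_i\tau(\mu_i)<\infty$. Put
\begin{equation}\label{xi}
\xi_i=\frac{h(\mu_i)^2}{\mu_i\,\tau(\mu_i)^2},\qquad
\mu_{i,m,n}=n^2\mu_i+m^2\xi_i\qquad(i,m,n\in\NN).
\end{equation}
Then some leaky domain $\scrD$ carries quasimodes $\psi_{i,m,n}$ with the
following properties:
\begin{itemize}
\item[(i)]
$\|(\Delta+\mu_{i,m,n})\psi_{i,m,n}\|\leq m\xi_i\,\|\psi_{i,m,n}\|$;
\item[(ii)]
$\langle\psi_{i,m,n},\psi_{i',m',n'}\rangle=0$ whenever
$(i,m,n)\neq(i',m',n')$;
\item[(iii)]
for every bounded set $\scrK\subset\scrD$ there is an $i_0$ such that
$\psi_{i,m,n}$ vanishes on $\scrK$ for all $i\geq i_0$ and all $m,n$.
\end{itemize}
\end{thm}

\begin{remark}
This contains \cite[Theorem 1]{Marklof06}. There the formula for $\xi_i$ and the
bound (i) are asserted up to constant factors. Orthogonality is asserted when
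$(i,n)\neq(i',n')$, and in the remaining case the normalized inner product is
bounded by a constant times $\min\{0.001,|m-m'|^{-1}\}$. In place of (iii), the
ratio $\|\psi_{i,m,n}\|_{\scrD-\scrK}/\|\psi_{i,m,n}\|$ is asserted to tend to
$1$ as $i\to\infty$, uniformly in $m,n$, for compact $\scrK$.
\end{remark}

\begin{remark}
Suppose that, for some $b>1$ and infinitely many $i$, at most $k$ eigenvalues
lie within distance $b\xi_i$ of $\mu_i+\xi_i$. Apply \eqref{mass} to
$\psi_{i,1,1}$, with $\scrA$ the set where it is non-zero. We obtain a sequence
of eigenfunctions which eventually have mass at least $(1-b^{-2})/k$ outside any
given bounded set. This is the leak described in \cite{Marklof06}. As there, it
is conditional on the absence of clustering.
\end{remark}

\begin{remark}\label{remEmpty}
The integrand in \eqref{class} equals $\pi h(s)/\sqrt s$ at $s=\pi^2f(x)^{-2}$.
Hence leaky domains can exist only if
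\begin{equation}\label{nonempty}
\liminf_{s\to\infty}\frac{h(s)}{\sqrt s}=0 ,
\end{equation}
which is therefore a tacit hypothesis in \cite{Marklof06}. We use it only in the
last paragraph of the proof, to prolong a staircase of finite total length. If
such staircases are accepted as they are, both \eqref{nonempty} and that
paragraph can be dropped, and (iii) holds for compact $\scrK\subset\scrD$
because the heights of the steps tend to zero.
\end{remark}

\section{Proof of Theorem \ref{thm1}}\label{secProof}

Put $\delta_i=\pi/\sqrt{\mu_i}$ and $\ell_i=3\pi/\sqrt{\xi_i}$, and let $a_1=1$,
$a_{i+1}=a_i+\ell_i$. Assume for now that $a_i\to\infty$. Let $f=\delta_i$ on
$[a_i,a_i+\ell_i)$ and, say, $f=\delta_1$ on $(0,a_1)$. The integral in
\eqref{class} is
\begin{equation}
\sum_i\ell_i\delta_i\,h(\mu_i)=3\pi^2\sum_i\tau(\mu_i)<\infty .
\end{equation}
As $h(\pi^2f^{-2})\geq h(\mu_1)>0$, the function $f$ is also integrable. Thus
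$\scrD$ is a leaky domain.

Fix $i$ and $n$. On the step $\scrR_i=(a_i,a_i+\ell_i)\times(0,\delta_i)$ the
functions
\begin{equation}\label{ek}
e_k(x,y)=\cos\frac{\pi k(x-a_i)}{\ell_i}\,\sin\frac{\pi ny}{\delta_i},
\qquad k\in\NN,
\end{equation}
are orthogonal, have equal norms, and satisfy
$-\Delta e_k=(n^2\mu_i+k^2\xi_i/9)\,e_k$. Define
\begin{equation}\label{psi}
\psi_{i,m,n}=e_{3m-1}-e_{3m+1}\quad\text{on }\scrR_i,\qquad
\psi_{i,m,n}=0\quad\text{on }\scrD-\scrR_i .
\end{equation}
At either end of the step the two cosines have derivative zero, and they take
the same value because $3m-1$ and $3m+1$ have the same parity. So throughout
$\scrD$ we have $\psi_{i,m,n}=u(x)\sin(\pi ny/\delta_i)$, where $u\in C^1(\RR)$
is piecewise smooth and vanishes outside $(a_i,a_i+\ell_i)$. Hence
$\psi_{i,m,n}\in H_0^1(\scrR_i)\subset H_0^1(\scrD)$, and its distributional
Laplacian in $\scrD$ may be computed piecewise. The function
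$(\Delta+\mu_{i,m,n})\psi_{i,m,n}$ is therefore zero outside $\scrR_i$, and on
$\scrR_i$ it equals
\begin{equation}
\frac{\xi_i}{9}\big[(6m-1)\,e_{3m-1}+(6m+1)\,e_{3m+1}\big] .
\end{equation}
By Pythagoras' theorem,
\begin{equation}
\frac{\|(\Delta+\mu_{i,m,n})\psi_{i,m,n}\|}{\|\psi_{i,m,n}\|}
=\frac{\sqrt{36m^2+1}}{9}\,\xi_i\leq m\xi_i ,
\end{equation}
which is (i). Different $i$ give disjoint steps, different $n$ give orthogonal
sines, and different $m$ give disjoint pairs $\{3m-1,3m+1\}$. This proves (ii).
Property (iii) holds because $a_i\to\infty$.

It remains to treat the case $\sum_i\ell_i<\infty$. By \eqref{nonempty} there
are $\mu_1<s_1<s_2<\ldots\to\infty$ with $h(s_r)/\sqrt{s_r}\leq2^{-r}$. For each
$r$ insert an extra step of length $1$ and height $\pi/\sqrt{s_r}$, moving the
lower steps to the right so that the heights still decrease. This adds at most
$\pi$ to the integral in \eqref{class}. Each $\scrR_i$ is moved only finitely
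often, and its new left endpoint $a_i$ tends to infinity with $i$. The argument
above now applies unchanged. \qed

\section{Quasimodes for all eigenvalues of the steps}\label{secAll}

The numbers $\mu_{i,m,n}$ above are those Dirichlet eigenvalues of $\scrR_i$
whose horizontal index is a multiple of three. The construction in
\cite{Marklof06} gives a quasimode for every Dirichlet eigenvalue of $\scrR_i$.
Although this is not part of the theorem, we show that it too can be had without
a mollifier.

\begin{thm}\label{thm2}
Let $\scrD$ be a leaky domain with $f=\delta_i$ on disjoint intervals
$[a_i,a_i+\ell_i)$, and let $N\geq2$ be an integer. There are quasimodes
$\widetilde\psi_{i,m,n}$, vanishing outside $\scrR_i$, with quasi-eigenvalues
$\pi^2(m^2\ell_i^{-2}+n^2\delta_i^{-2})$ and discrepancy
$4\pi^2N^2m\,\ell_i^{-2}$. They are orthogonal for different pairs $(i,n)$, and
for $m\neq m'$
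\begin{equation}\label{overlap}
\frac{|\langle\widetilde\psi_{i,m,n},\widetilde\psi_{i,m',n}\rangle|}
{\|\widetilde\psi_{i,m,n}\|\,\|\widetilde\psi_{i,m',n}\|}
\leq\min\bigg\{\frac1{N-1},\frac{2}{|m-m'|}\bigg\} .
\end{equation}
\end{thm}

\begin{remark}
The choice $N=1001$ gives the conclusions of \cite[Theorem 1]{Marklof06} for the
very domain and quasi-eigenvalues used in its original proof.
\end{remark}

\section{Proof of Theorem \ref{thm2}}

Cut $\NN$ into runs of $2N$ consecutive integers, and split each run by parity
into two blocks of $N$ elements. Let $B(m)$ be the block containing $m$. With
$e_k$ as in \eqref{ek}, put
\begin{equation}
\widetilde\psi_{i,m,n}=e_m-\frac1N\sum_{k\in B(m)}e_k\quad\text{on }\scrR_i ,
\end{equation}
and extend by zero. The frequencies have the same parity and the coefficients
sum to zero, so the horizontal factor again vanishes with its derivative at both
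ends. As before, the function lies in $H_0^1(\scrD)$ and the Laplacian acts term
by term. For $k\in B(m)$ we have $|k-m|\leq2N-2$, and hence
\begin{equation}
|k^2-m^2|\leq2N(2m+2N-2)\leq4N^2m .
\end{equation}
Pythagoras' theorem gives the stated discrepancy.

Quasimodes with different $i$, different $n$ or different blocks are orthogonal,
as in Section \ref{secProof}. Within a block, the Gram matrix is
$\ell_i\delta_i/4$ times the matrix with $1-1/N$ on the diagonal and $-1/N$
elsewhere. The left side of \eqref{overlap} is then $1/(N-1)$, which is at most
$2/|m-m'|$ because $|m-m'|\leq2N-2$. \qed

\begin{thebibliography}{99}

\bibitem{Colin85}
Y. Colin de Verdi\`ere, Ergodicit\'e et fonctions propres du laplacien,
Comm. Math. Phys. {\bf 102} (1985), 497--502.

\bibitem{Donnelly03}
H. Donnelly, Quantum unique ergodicity,
Proc. Amer. Math. Soc. {\bf 131} (2003), 2945--2951.

\bibitem{Filonenko46}
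M. M. Filonenko-Borodich, On a system of functions and its applications in the
theory of elasticity (Russian), Prikl. Mat. Mekh. {\bf 10} (1946).

\bibitem{Gerard93}
P. G\'erard and \'E. Leichtnam, Ergodic properties of eigenfunctions for the
Dirichlet problem, Duke Math. J. {\bf 71} (1993), 559--607.

\bibitem{Hassell10}
A. Hassell, Ergodic billiards that are not quantum unique ergodic, with an
appendix by A. Hassell and L. Hillairet, Ann. of Math. {\bf 171} (2010);
arXiv:0807.0666.

\bibitem{LiLiu26}
H. Li and X. Liu, Physical-space scarring in generic Bunimovich stadia,
arXiv:2606.02426.

\bibitem{LiZworski26}
Z. Li and M. Zworski, Bouncing-ball modes in ergodic billiards,
arXiv:2609.36501.

\bibitem{Marklof06}
J. Marklof, Quantum leaks, Comm. Math. Phys. {\bf 264} (2006), 303--316;
arXiv:math-ph/0503066.

\bibitem{Heller88}
P. W. O'Connor and E. J. Heller, Quantum localization for a strongly classically
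chaotic system, Phys. Rev. Lett. {\bf 61} (1988), 2288--2291.

\bibitem{Schnirelman74}
A. I. Schnirelman, Ergodic properties of eigenfunctions,
Uspekhi Mat. Nauk {\bf 29} (1974), 181--182.

\bibitem{Shen94}
J. Shen, Efficient spectral-Galerkin method I. Direct solvers of second- and
fourth-order equations using Legendre polynomials,
SIAM J. Sci. Comput. {\bf 15} (1994), 1489--1505.

\bibitem{Zelditch87}
S. Zelditch, Uniform distribution of eigenfunctions on compact hyperbolic
surfaces, Duke Math. J. {\bf 55} (1987), 919--941.

\bibitem{Zelditch04}
S. Zelditch, Note on quantum unique ergodicity,
Proc. Amer. Math. Soc. {\bf 132} (2004), 1869--1872.

\bibitem{Zelditch96}
S. Zelditch and M. Zworski, Ergodicity of eigenfunctions for ergodic billiards,
Comm. Math. Phys. {\bf 175} (1996), 673--682.

\end{thebibliography}

\end{document}
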